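# Klee's bound on the fundamental group by deleting barycentres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klee proved that $h_2\ge\binom d2 m$ for a pure balanced simplicial complex or simplicial poset of dimension $d-1$ whose faces of codimension at least two have connected links. Here $m$ is the least number of generators of the fundamental group. We give a half-page proof that treats complexes and posets together: in the barycentric subdivision, delete the unwanted faces from smallest to largest, and observe that each has a connected link when its turn comes. Independently, we give a short elementary proof of Murai and Novik's theorem that balancedness can be dropped.

## 1. The theorem and its history

A *simplicial poset* is a finite poset $P$ with a least element $\emptyset$ in which every interval $[\emptyset,\sigma]$ is a Boolean lattice. The face poset of a simplicial complex is an example, so everything below applies to complexes. The elements of $P$ are its *faces*, and the maximal ones are its *facets*. The *rank* of a face is its number of vertices. We call $P$ *pure of rank $d$* if all facets have rank $d$. Such a poset is *balanced* if its vertices can be coloured with $1,\dots,d$ so that no face has two vertices of the same colour. We assume $d\ge2$.

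The *order complex* $\Delta(Q)$ of a poset $Q$ is the simplicial complex of chains in $Q$. The link of a vertex $q$ in $\Delta(Q)$ is the order complex of the other elements comparable to $q$. A simplicial poset $P$ is the face poset of a cell complex made of simplices, whose barycentric subdivision is $\Delta(P\setminus\{\emptyset\})$ [2]. Topological terms applied to $P$ refer to this space.

Write $P_{>\sigma}=\{\tau\in P:\tau>\sigma\}$. Then $\Delta(P_{>\sigma})$ is the barycentric subdivision of the link of $\sigma$, so Klee's hypothesis on links reads:

> **(L)** $\Delta(P_{>\sigma})$ is connected for every face $\sigma$ of rank at most $d-2$.

Connected spaces are understood to be nonempty; in (L) this is automatic when $P$ is pure. The case $\sigma=\emptyset$ says that $P$ is connected.

For a connected complex $X$, let $m(X)$ be the least number of generators of $\pi_1(X)$. If $P$ has $f_0$ vertices and $f_1$ edges, then by definition
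$$h_2(P)=f_1-(d-1)f_0+\binom d2 .$$

**Theorem 1** (Klee [8, Theorems 4.9 and 5.3]). *If $P$ is a pure balanced simplicial poset of rank $d$ satisfying* (L), *then*
$$h_2(P)\ge\binom d2\, m(P).$$

**Theorem 2** (Murai–Novik [9, Theorem 1.3]). *The same holds without the assumption that $P$ is balanced.*

### Previous proofs

I know of two published proofs of Theorem 1.

Klee [8] shows that the graph spanned by any two colours carries the fundamental group, and then sums over pairs of colours. He proves in turn that links inherit the hypotheses, that the complex is strongly connected, and that its two-coloured subgraphs are connected. A further induction then pushes edge paths into such a subgraph. For posets, he constructs an edge-path group, identifies it with $\pi_1$, and carries the preceding lemmas over to that setting. For contracted triangulations of closed manifolds, generators of this kind go back to Gagliardi [6].

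Murai and Novik [9] prove Theorem 2 by bounding $m(P)$ in terms of the $\mu$-numbers of Bagchi and Datta [1]. They estimate those numbers using graded Betti numbers of modules satisfying Serre's condition.

### What is new

The inequalities are known; the contribution is their proofs.

Section 2 is the complete proof of Theorem 1. It keeps Klee's sum over pairs of colours and replaces his chain of lemmas with one observation about the barycentric subdivision. It needs no strong connectivity, no induction on dimension, no prior result on rank selection, and no separate treatment of posets.

Section 3 is an independent supplement. It proves Theorem 2 without homology or commutative algebra.

Both sections use only two textbook facts about fundamental groups:

- A path between vertices of a cell complex is homotopic, with its ends fixed, to an edge path.
- A finite connected graph $G$, possibly with multiple edges, has $m(G)=f_1(G)-f_0(G)+1$.

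## 2. Proof of Theorem 1

We start with a standard fact. Write $K-v$ for the subcomplex of faces of $K$ that do not contain the vertex $v$.

**Lemma.** *Let $K$ be a finite connected simplicial complex, and let $v$ be a vertex with connected link $L$. Then $K-v$ is connected and $m(K)\le m(K-v)$.*

*Proof.* Take an edge path in $K$ whose ends differ from $v$. Replace each passage $a,v,b$ through $v$ by a path from $a$ to $b$ in $L$. This does not change the homotopy class, because the cone $v*L$ is contractible. The new path lies in $K-v$. Hence $K-v$ is connected and $\pi_1(K-v)\to\pi_1(K)$ is onto. ∎

*Proof of Theorem 1.* Fix a set $S$ of two colours. The faces that use only colours from $S$ form a graph $P_S$. For any face $\sigma$, let $\sigma_S\le\sigma$ be the face spanned by its vertices with colours in $S$.

Start with $\Delta(P\setminus\{\emptyset\})$ and delete its vertices $\sigma\notin P_S$ one at a time, **in order of increasing rank**, breaking ties arbitrarily. When the turn of $\sigma$ comes, all faces above it are still present, and the faces below it that remain are those in $P_S$. So its link at that moment is the order complex of
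$$\{\tau:\ \emptyset<\tau\le\sigma_S\}\ \cup\ P_{>\sigma}.$$
This link is connected:

- If $\sigma_S\ne\emptyset$, it is a cone with apex $\sigma_S$.
- If $\sigma_S=\emptyset$, it is $\Delta(P_{>\sigma})$. Since $\sigma$ misses two colours, its rank is at most $d-2$, and (L) applies.

Thus the Lemma applies at every deletion. What remains at the end is the barycentric subdivision of the graph $P_S$. Therefore $P_S$ is connected and
$$m(P)\le m(P_S)=f_1(P_S)-f_0(P_S)+1 .$$
Now sum over the $\binom d2$ sets $S$. Each edge of $P$ is counted once and each vertex $d-1$ times, so
$$\binom d2 m(P)\le f_1-(d-1)f_0+\binom d2=h_2(P).\qquad ∎$$

**Why the auxiliary lemmas disappear.** Klee also reroutes paths through links. His detours must lie in the two-coloured part of a link, so he must first prove that this part is connected. In the subdivision, a detour around $\sigma$ may use any face above $\sigma$, whatever its colours, because those faces are dealt with later. The connectivity needed is then exactly hypothesis (L), and the connectivity of $P_S$ comes out as a by-product.

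**Related techniques.** Removing vertices while controlling their links is a standard method; see [3] and [7, §2.1]. The fact that a face has link $\Delta(P_{>\sigma})$ in the subdivision once the faces of lower rank are removed is used in [5] to study depth.

## 3. Supplement: proof of Theorem 2

Without colours, we use a random order of the vertices to find a small graph that carries $\pi_1(P)$. Averaging over vertex orders is the idea behind the $\mu$-numbers [1, 9]. The weights $1/(k(k+1))$ below also occur in an elementary bound of Codenotti, Santos and Spreer [4, §3] on the average number of components of an induced subgraph. We count edges directly, which works equally well for posets and requires no result from these papers.

**Step 1: list the edges at each vertex.** *Let $v$ be a vertex lying in $n$ edges. We can list these edges as $e_1,\dots,e_n$, and choose facets $F_i\ge e_i$, so that $F_i$ contains exactly $\min(i,d-1)$ of $e_1,\dots,e_i$.*

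Choose a facet containing $v$, list its $d-1$ edges at $v$ first, and use it as $F_1,\dots,F_{d-1}$.

Suppose some edge at $v$ is still unlisted. Call a facet containing $v$ *old* if all its edges at $v$ are listed, and *new* otherwise. Both kinds occur. Choose $\sigma\ge v$ maximal among the faces that lie below both an old facet and a new facet. Note that $\sigma$ is not itself a facet.

By maximality, each face in $P_{>\sigma}$ lies in facets of only one kind, and this kind is the same for comparable faces. Both kinds occur, so $\Delta(P_{>\sigma})$ is disconnected. By (L), $\sigma$ has rank $d-1$. Its $d-2$ edges at $v$ are all listed, so a new facet above $\sigma$ has exactly one unlisted edge at $v$. List that edge next, with that facet, and repeat.

Fix such lists and facets at all vertices.

**Step 2: a graph that carries $\pi_1$.** Take any linear order $\prec$ on the vertices. An edge joining $v$ to $w$ *descends from $v$* if $w\prec v$. In the list at $v$, *keep* $e_i$ if it descends from $v$ and no $e_j\le F_i$ with $j<i$ does. Let $G$ be the graph of all vertices and all kept edges.

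We claim that every edge of $P$ is homotopic, with its ends fixed, to a path in $G$. Order the edges first by their larger endpoint and then by their position in the list at that endpoint, and use induction.

Suppose $e_i$ descends from $v$ and is not kept. Then some $e_j\le F_i$ with $j<i$ also descends from $v$. These two edges span a triangle in the simplex $F_i$, and both ends of its third edge precede $v$. So $e_i$ is homotopic to a path of two earlier edges, which proves the claim.

Hence $G$ is connected, $\pi_1(G)\to\pi_1(P)$ is onto, and
$$m(P)\le f_1(G)-f_0+1. \tag{1}$$

**Step 3: average.** Choose $\prec$ uniformly at random. Consider the edge $e_i$ in the list at $v$. Let $w$ be its other end, and put $k=\min(i,d-1)$.

The $k$ edges $e_j\le F_i$ with $j\le i$ have $k+1$ distinct vertices in all, because $F_i$ is a simplex. The edge $e_i$ is kept at $v$ exactly when $w$ is the smallest of these vertices and $v$ is the second smallest. This has probability $1/(k(k+1))$. So if $v$ lies in $n_v$ edges, the expected number of edges kept at $v$ is
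$$\sum_{k=1}^{d-1}\frac1{k(k+1)}+\frac{n_v-(d-1)}{d(d-1)}=1-\frac2d+\frac{n_v}{d(d-1)} .$$
Sum over $v$, use $\sum_v n_v=2f_1$, and take expectations in (1):
$$m(P)\le\frac{2f_1}{d(d-1)}-\frac{2f_0}{d}+1=\frac{h_2(P)}{\binom d2}.\qquad ∎$$
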